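\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\title{Gravitationally Induced Quantum Interference as an Integrated
Classical Time Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the eikonal phase of a matter wave interferometer in an
arbitrary, even time dependent, gravitational field is an explicit integral
over the time delays of classical particles, with no free constant, provided
that its rays can be continued up to the speed of light. For guided beams in
any stationary field we then dispense with the eikonal approximation, and
obtain a sharp bound on the difference between the exact phase and this
classical value. The bound contains neither the mass nor Planck's constant,
and so gives a quantitative form of the equivalence principle which holds at
all wavelengths.
\end{abstract}

Half a century ago Colella, Overhauser and Werner (COW) \cite{COW} showed that
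the earth's gravity shifts the fringes of a neutron interferometer. In its
simplest idealization their device is a vertical square $ABCD$ of side $H$,
with $AB$ the lower and $CD$ the upper edge. A beam of speed $v_0$ is divided
at $A$, turned by mirrors at $B$ and $C$, and recombined at $D$, with all the
reflecting surfaces being parallel to the diagonal $AD$. To first order in $g$
the phase of arm 1 ($ACD$) minus that of arm 2 ($ABD$) is
$\Phi=-mgH^2/\hbar v_0$. By following the rays to this order Mannheim
\cite{Mannheim} traced this phase to a time delay which is already present for
classical particles. He found a similar shift for classical light, noted that
both shifts take the form $-2\pi gH^2/\lambda v_0^2$, and concluded that the
mass enters only through the wavelength $\lambda$, in accord with the
equivalence principle.

That analysis is confined to one geometry, to first order in a uniform field,
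and to the eikonal approximation, and it leaves two questions. The first is
whether gravitational phases are classical delays in general. The eikonal phase
is known in general spacetimes, for both free and guided particles
\cite{Anandan,Dimopoulos,Palmer,Mieling}, but it is known as an action or
proper time, which is not read off directly from a particle's motion. For
potentials which are at most quadratic it can be expressed through classical
positions \cite{Antoine}. For other potentials it cannot in general be
recovered from positions along the two interfering trajectories
\cite{Overstreet}, and this is the basis of the gravitational Aharonov-Bohm
experiments \cite{Hohensee,Science}. Wigner's relation \cite{Wigner} between a
delay and the energy derivative of a phase does not settle the matter, since it
leaves open just the constant in which an Aharonov-Bohm phase would reside. The
second question is whether the equivalence principle survives beyond the ray
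limit. At given speed an eikonal phase is proportional to $m$ by construction,
so that the real test lies in the corrections. These are usually obtained as
expansions in the wavelength (see e.g. \cite{Bruyere}), while the rigorous
estimates known to us either depend on the mass \cite{Olver} or are sharp only
for the transmitted intensity \cite{Visser}.

In this paper we address both questions. We obtain a sum rule,
Eq.~(\ref{sum}), which gives the eikonal phase in any spacetime in terms of the
delays of faster classical particles sent through the same apparatus. For
static guides we reduce it to a finite number of timings, Eq.~(\ref{gauss}).
For stationary guides we then show in Eq.~(\ref{main}) just how far the exact
Klein-Gordon or Dirac phase can depart from it. To our knowledge these three
results are new. Throughout we take mirrors, guides and beam splitters to be
ideal, and we omit the fixed phases which are acquired at reflections and
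caustics.

It is helpful to begin with the non-relativistic square, which can be treated
to all orders in $g$. Since the potential is linear and the mirrors are
parallel, the motion along the mirrors separates off and is common to the two
arms. In the normal direction the particle makes a round trip from the plane
$AD$ to a mirror a distance $H/\sqrt2$ away, under an acceleration $g/\sqrt2$.
If its normal speed on the plane $AD$ is $v_0/\sqrt2$, then its normal speed at
the mirror is $v_0(1\mp\zeta)^{1/2}/\sqrt2$, where $\zeta=2gH/v_0^2<1$. The
differences between the two round trip times and between the two round trip
integrals of the normal wave number are therefore
\begin{align}
t_{12}&=\frac{2v_0}{g}\left[2-(1-\zeta)^{1/2}-(1+\zeta)^{1/2}\right],
\nonumber\\
\Phi_{\rm ray}&=\frac{mv_0^3}{3\hbar g}
\left[2-(1-\zeta)^{3/2}-(1+\zeta)^{3/2}\right].
\label{square}
\end{align}
Their leading terms are the delay $2gH^2/v_0^3$ and the phase
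$-mgH^2/\hbar v_0$ of Ref.~\cite{Mannheim}. In terms of the normal energy
$E_\perp=mv_0^2/4$ we have $\hbar\,d\Phi_{\rm ray}/dE_\perp=t_{12}$, while
$\Phi_{\rm ray}\to0$ as $E_\perp\to\infty$. Hence
$\hbar\Phi_{\rm ray}=-\int_{E_\perp}^\infty t_{12}\,dE_\perp'$ exactly, so that
the phase at one speed is built from the delays at all higher speeds.

To see that this is a property of gravity and not of the square, we now take an
arbitrary smooth spacetime and set $\hbar=c=1$. The source is a timelike world
line (a pinhole) or world tube (an aperture). It carries a clock reading $s$
and emits with phase $-\omega s$. The mirrors are timelike hypersurfaces in
arbitrary motion, and the beams are compared at a fixed event $P$. A ray is a
timelike geodesic from the source to $P$ which is broken at the mirrors, where
the tangential components of its four-velocity $u^\mu$ are continuous. (For a
guided beam it is a geodesic of the world sheet of the guide.) Matching to the
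phase of the source requires that
\begin{equation}
u_\mu\,\delta x^\mu=\gamma\,\delta s,\qquad \gamma=\omega/m,
\label{launch}
\end{equation}
for all displacements within the source, so that $\gamma$ is the launch energy
per unit mass. If the ray leaves at clock reading $s$ and takes a proper time
$\tau$, then its eikonal phase at $P$ is \cite{Anandan}
\begin{equation}
\phi=-m(\gamma s+\tau).
\label{eik}
\end{equation}
We shall call an arm {\it open to light} if its ray belongs to a continuously
differentiable family of rays ending at $P$, one for each launch energy from
$\gamma$ to infinity, which tends to a light ray and along which $\tau\to0$.
This is our only assumption. It holds for mirror interferometers such as the
square in all sufficiently weak fields, whatever their time
dependence,\footnote{Use $u^\mu/\gamma$ as the tangent vector, so that its
square is $\epsilon=\gamma^{-2}$. The launch condition, the geodesic equation
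and the reflection law are then all regular at $\epsilon=0$. For an apparatus
at rest in flat space the spatial path is independent of $\epsilon$. If this
path meets the mirrors transversally and away from their edges, and if $P$ is
not a focus, then the map from the three launch parameters and the affine
length to the end point has non-zero Jacobian throughout the compact interval
$0\le\epsilon\le\gamma^{-2}<1$. By the implicit function theorem the family
persists under every sufficiently small smooth change of the metric and of the
motion of the apparatus. Since $\tau$ is the affine length divided by $\gamma$,
it tends to zero.} and we shall see that it holds for stationary guides in
fields of any strength.

As we move along such a family, the change in the proper time of each geodesic
segment is the difference of $u_\mu\delta x^\mu$ between its two ends. These
terms cancel at each mirror and vanish at $P$, so that Eq.~(\ref{launch})
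leaves
\begin{equation}
d\tau=-\gamma\,ds,\qquad d(\gamma s+\tau)=s\,d\gamma.
\label{var}
\end{equation}
Integrating $ds=-d\tau/\gamma$ by parts up to the launch time $s_\infty$ of the
light ray gives
\begin{equation}
\gamma\,[s_\infty-s(\gamma)]=\tau(\gamma)
-\gamma\int_\gamma^\infty\tau(\gamma')\,\frac{d\gamma'}{\gamma'^2}.
\label{limit}
\end{equation}
Each of the two terms on the right is at most
$\sup_{\gamma'\ge\gamma}\tau(\gamma')$ in magnitude, and so tends to zero. Thus
$\gamma(s-s_\infty)+\tau$ vanishes at infinity. By Eq.~(\ref{var}) its
derivative is $s-s_\infty$, and it is therefore equal to
$-\int_\gamma^\infty(s-s_\infty)\,d\gamma'$, with the integral necessarily
converging. We insert this in Eq.~(\ref{eik}) for each arm, and define
$\Delta(\gamma)=s_2(\gamma)-s_1(\gamma)$. This is the head start which a
classical particle needs in arm 1 if it is to reach $P$ together with one sent
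through arm 2, and $\Delta_\infty$ is the same head start for light. With units
restored we conclude that {\it in any spacetime, if both arms are open to
light, then}
\begin{equation}
\Phi_{\rm ray}=\frac{mc^2}{\hbar}\left\{\gamma\Delta_\infty
-\int_\gamma^\infty\left[\Delta(\gamma')-\Delta_\infty\right]d\gamma'\right\}.
\label{sum}
\end{equation}

The quantity in braces is independent of the mass. It is obtained from readings
of the one clock at the source, with no knowledge of the metric and with no
clock being carried by the particles. For light, where $\tau=0$, only
$\omega\Delta_\infty$ remains. While Eq.~(\ref{var}) is just the classical form
of Wigner's relation, the absence of any further constant in Eq.~(\ref{sum}) is
not automatic. Thus for a charged particle an enclosed solenoid adds a constant
to the phase without altering any of the $\Delta(\gamma)$, so that no such sum
rule can hold. Gravity differs because its entire action is the proper time,
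and this vanishes on the light cone. There is no conflict here with
Ref.~\cite{Overstreet}, since we use trajectories other than the two which
interfere.

In a general time dependent field no finite range of energies would suffice. To
show this we start from fixed mirrors in flat space, with the two arms reaching
$P$ from different directions. Inside the past light cone of $P$ the metric is
$dT^2-T^2d\Sigma^2$, where $T$ is the proper time to $P$ and $d\Sigma^2$ is the
metric on the hyperboloid of four-velocities $u$. We change it to
\begin{equation}
d\tau^2=[1+b_1(T)b_2(u)]^2dT^2-T^2d\Sigma^2,
\label{milne}
\end{equation}
no field equation being imposed. Here $b_2$ has compact support, is equal to
one near the final velocities of arm 1 for $\gamma\le\gamma'\le\Gamma$, and
vanishes near those of arm 2. The function $b_1$ is a small bump, placed so
close to $T=0$ that only the last leg of a ray can meet it. Lines of constant
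$u$ remain geodesics wherever $b_2$ is locally constant, and the light rays are
untouched. Hence $\Delta_\infty$ and all the $\Delta(\gamma')$ with
$\gamma\le\gamma'\le\Gamma$ are unchanged, while $\Phi_{\rm ray}$ changes by
$-m\int b_1\,dT$. Since $\Gamma$ is arbitrary, the integral in Eq.~(\ref{sum})
cannot be cut off.

Much less information is needed for guides which are at rest in a stationary
field. We write the metric as $d\tau^2=N^2(dt-a_idx^i)^2-d\ell^2$, with $N=1$
and $s=t$ at the source. On the world sheet of a guide we set
$t'=t-\int a_idx^i$ and $d\sigma=d\ell/N$, so that
$d\tau^2=N^2(dt'^2-d\sigma^2)$. Energy conservation then gives the local speed
as $v=d\sigma/dt'=(1-N^2/\gamma^2)^{1/2}$. We take $\gamma>\max N$, so that
there are no turning points. Since $\tau=\int N^2d\sigma/\gamma v$ tends to
zero, both arms are open to light. With $\oint$ denoting the integral along arm
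1 minus that along arm 2, and with
$\int_\gamma^\infty(1/v-1)\,d\gamma'=\gamma(1-v)$, we obtain
\begin{equation}
\Delta=\oint\left(a_idx^i+\frac{d\sigma}{v}\right),\qquad
\Phi_{\rm ray}=\omega\oint\left(a_idx^i+v\,d\sigma\right),
\label{guide}
\end{equation}
so that the sum rule returns the familiar stationary
phase.\footnote{The phase due to an enclosed rotating cylinder, recently
described as having no classical counterpart \cite{Mo}, is the term
$\omega\oint a_idx^i$. It comes with the classical delay $\oint a_idx^i$, in
agreement with Stachel \cite{Stachel}.} Now this $\Delta$ is analytic for
$\gamma>\max N$. Its values on any interval, however short, therefore determine
it everywhere, and by Eq.~(\ref{sum}) they determine the phase. In particular,
if $\Phi_{\rm ray}$ is independent of energy on some interval, then
$\Delta=d\Phi_{\rm ray}/d\omega$ vanishes identically, and so does
$\Phi_{\rm ray}$. Stationary guides thus cannot produce a non-dispersive
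gravitational eikonal phase, non-dispersiveness being the usual signature of an
Aharonov-Bohm effect \cite{Badurek}.

The delay at the speed of the beam itself is nonetheless not enough. For a
square guide in a uniform field the vertical legs cancel, while $N=1+gH/c^2$ on
the upper leg. To first order in $g$ Eq.~(\ref{guide}) then gives, for any
speed,
\begin{equation}
\Delta=\frac{gH^2}{v_0^3}\left(1-\frac{2v_0^2}{c^2}\right),\qquad
\Phi_{\rm ray}=-\frac{2\pi gH^2}{\lambda v_0^2}.
\label{uniform}
\end{equation}
The second expression is the known relativistic COW phase
\cite{Anandan,Palmer}, and contains both the neutron and the light results of
Ref.~\cite{Mannheim}. The first vanishes at $v_0=c/\sqrt2$, a speed familiar
from relativistic free fall \cite{Chicone}. At this speed the beam suffers no
delay at all and yet acquires the phase $-2mgH^2/\hbar c$.

In a static field ($a_i=0$) a few well chosen speeds do suffice to very high
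accuracy. Let $p=m\gamma v_0$ be the launch momentum, and let
$z=m^2(1-N^2)/p^2$, so that $v=v_0(1+z)^{1/2}$. In terms of the length
$X(p)=v_0\Delta$, Eq.~(\ref{guide}) reads
\begin{equation}
X(p)=\oint\frac{d\sigma}{(1+z)^{1/2}},\qquad
\Phi_{\rm ray}=p\oint(1+z)^{1/2}d\sigma.
\label{static}
\end{equation}
If $c_j$ is the coefficient of $z^j$ in $(1+z)^{1/2}$, then that in
$(1+z)^{-1/2}$ is $-(2j-1)c_j$, and replacing $p$ by $p/\xi$ replaces $z$ by
$\xi^2z$. Let $\xi_i$ and $w_i$ be the $n$ positive nodes and their weights in
the $2n$ point Gauss-Legendre rule on $[-1,1]$. Then
$1-(2j-1)\sum_iw_i\xi_i^{2j-2}$ vanishes for $1\le j\le2n$. For larger $j$ it
lies between zero and one, since the Gauss remainder of an even power is
positive. With $\sum_{j\ge3}|c_j|=3/8$, term by term comparison thus yields
\begin{equation}
\left|\frac{\Phi_{\rm ray}}{p}-X_\infty
+\sum_{i=1}^n\frac{w_i}{\xi_i^2}\left[X(p/\xi_i)-X_\infty\right]\right|
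\le\frac38\,\sigma_{\rm tot}\,z_{\max}^{2n+1},
\label{gauss}
\end{equation}
provided that $z_{\max}=\max|z|<1$, with $\sigma_{\rm tot}$ being the sum of
$\int d\sigma$ over both arms. Hence {\it one timing with light and $n$ timings
with particles give the phase through order $2n$ in the potential, at momenta
which depend neither on the field nor on the shape of the arms.} For $n=1$ the
rule is $\hbar\Phi_{\rm ray}\simeq p\,[4X_\infty-3X(\sqrt3\,p)]$.

We turn now to the exact wave theory, again in a general stationary field. We
model each guide by the wave equation on its world sheet, with $N(\sigma)$
continuous and piecewise smooth, and we take the time dependence to be
$e^{-i\omega t'}$. From here on a prime on a function denotes $d/d\sigma$. The
Klein-Gordon equation becomes $\psi''+k^2\psi=0$, where
$k=\omega v=m(\gamma^2-N^2)^{1/2}$. The two component Dirac equation, with the
spinor multiplied by $N^{1/2}$, becomes $\psi'=i(\omega+mN)\chi$ and
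$\chi'=i(\omega-mN)\psi$.\footnote{This describes the longitudinal motion only.
Any precession of the spin direction around the loop is a separate effect which
we do not include.} Both equations have the form
\begin{equation}
\psi'=\frac{ik}{Z}\chi,\quad\chi'=ikZ\psi,\qquad
Z_{\rm KG}=v,\quad
Z_{\rm Dirac}=\left(\frac{\gamma-N}{\gamma+N}\right)^{1/2}.
\label{wave}
\end{equation}
In each case $Z$ is a function of the local classical speed alone, so that at
given $\gamma$ the mass appears only in $k$. The forward and backward
amplitudes $f_\pm=(Z^{1/2}\psi\pm Z^{-1/2}\chi)/2$ obey the exact equations of
Bremmer \cite{Bremmer},
\begin{equation}
f_\pm'=\pm ikf_\pm+qf_\mp,\qquad q=\frac{Z'}{2Z},
\label{bremmer}
\end{equation}
and we characterize each arm by the purely classical number
\begin{equation}
L=2\int|q|\,d\sigma=\int|d\ln Z|.
\label{L}
\end{equation}

Ideal beam splitters send nothing back into the arms, so that $f_-=0$ at the
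exit of an arm. Its transmission amplitude ${\cal A}$ is the ratio of $f_+$ at
the exit to $f_+$ at the entrance, and the exact fringe phase is
$\Phi=\omega\oint a_idx^i+\arg{\cal A}_1-\arg{\cal A}_2$. Since the flux
$|f_+|^2-|f_-|^2$ is constant and positive, the ratio
$\rho=f_-/f_+=re^{i\beta}$ has $r<1$. From Eq.~(\ref{bremmer}) we have
\begin{equation}
(\ln f_+)'=ik+q\rho,\qquad \rho'=-2ik\rho+q(1-\rho^2).
\label{riccati}
\end{equation}
It follows that $\Phi=\Phi_{\rm ray}+\delta_1-\delta_2$, where in each arm
\begin{equation}
\delta=\int qr\sin\beta\,d\sigma,\qquad r'=q(1-r^2)\cos\beta.
\label{delta}
\end{equation}
A non-classical phase can thus accumulate only where there is a reflected wave,
and the same coupling $q$ has to be shared between building up this wave and
accumulating the phase.

To exploit this we let $\eta$ be the largest value of $r$ along the arm. The
Schwarz inequality gives $r|\sin\beta|+(\eta^2-r^2)^{1/2}|\cos\beta|\le\eta$,
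and on multiplying by $|q|$ we obtain\footnote{The function $r$ is Lipschitz.
On the set where $r=0$, and $\beta$ is undefined, we have $r'=0$ almost
everywhere, so that the inequality holds there too.}
\begin{equation}
|qr\sin\beta|+\frac{(\eta^2-r^2)^{1/2}}{1-r^2}\,|r'|\le\eta|q|.
\label{schwarz}
\end{equation}
Since $r$ vanishes at the exit, it takes every value between $0$ and $\eta$.
The integral of the second term along the arm is therefore at least
\begin{equation}
\int_0^\eta\frac{(\eta^2-r^2)^{1/2}}{1-r^2}\,dr
=\frac{\pi}{2}\left[1-(1-\eta^2)^{1/2}\right].
\label{integral}
\end{equation}
Thus $2|\delta|\le\eta L+\pi(1-\eta^2)^{1/2}-\pi$, and a second use of the
Schwarz inequality gives $2|\delta|\le(L^2+\pi^2)^{1/2}-\pi$. We conclude that
{\it for guided Klein-Gordon or Dirac waves of any mass, in any stationary
field in which the classical particle has no turning point, the exact phase and
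the classical delay integral of Eq.~(\ref{sum}) are related by}
\begin{equation}
|\Phi-\Phi_{\rm ray}|\le{\cal B}\equiv
\frac12\sum_{j=1}^2\left[(L_j^2+\pi^2)^{1/2}-\pi\right]
\le\frac{L_1^2+L_2^2}{4\pi}.
\label{main}
\end{equation}
We have assumed neither that the field is weak nor that it varies slowly over a
wavelength.\footnote{Visser \cite{Visser} showed that
$|{\cal A}|\ge1/\cosh(L/2)$, and Eq.~(\ref{main}) is the counterpart of his
result for the phase. Inserting his bound on the reflected wave in
Eq.~(\ref{delta}) would give the weaker $|\delta|\le\ln\cosh(L/2)$, and for
small $L$ the Bremmer series \cite{Bremmer} gives a similar estimate. The
Liouville-Green bounds \cite{Olver} scale as $1/m$, and so can be smaller than
ours for heavy particles and smooth profiles, but fail as $m\to0$. That phases
such as $\delta$ are areas in the hyperbolic plane is known from multilayer
optics \cite{Soto}. In that language the argument above solves Dido's
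isoperimetric problem, whose extremals are also known \cite{Boscain}.}

No smaller function of $L_1$ and $L_2$ can replace ${\cal B}$. To see this we
take an arm along which $Z$ increases, use $l=2\int q\,d\sigma$ as coordinate,
and shape the guide so that $2k\,d\sigma=\kappa\,dl$, with
$\kappa=(1+\pi^2/L^2)^{1/2}$. (The lengths involved scale as $1/m$, so that for
a small enough mass a gently sloping guide in a uniform field will serve.)
Equation (\ref{bremmer}) then has constant coefficients, and its solution with
$f_-(L)=0$ is
\begin{equation}
f_+=\cos\frac{\pi(L-l)}{2L}-\frac{i\kappa L}{\pi}\sin\frac{\pi(L-l)}{2L},
\qquad f_-=-\frac{L}{\pi}\sin\frac{\pi(L-l)}{2L}.
\label{extremal}
\end{equation}
The phase of $f_+$ advances by $\pi/2$, while $\int k\,d\sigma=\kappa L/2$.
Hence $2\delta=\pi-(L^2+\pi^2)^{1/2}$, and the bound for this arm is attained.
For the other arm we need the opposite sign, which by complex conjugation
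corresponds to $\kappa\to-\kappa$. We obtain it from a staircase of $n$ steps,
each short compared with the wavelength and of size $L/n$ in $\ln Z$, separated
by level treads on which $\int k\,d\sigma=\pi-\kappa L/2n$. By
Eq.~(\ref{riccati}) such a tread acts on $\rho$ just as one with
$\int k\,d\sigma=-\kappa L/2n$ would, so that by the Lie product formula
$\delta$ tends to the required positive value as $n\to\infty$. Finally, an
extra quarter wave of tread reverses $\rho$, while Eq.~(\ref{riccati}) is
unchanged when $q$ and $\rho$ are both reversed. Upward and downward steps are
thus interchangeable, and staircases for either sign can be made to end at a
common height, whatever the values of $L_1$ and $L_2$.

The same equations also control the unguided square with which we began, if the
edges of its mirrors are ignored. The Schr\"odinger equation separates, and the
normal motion obeys Eq.~(\ref{wave}) with $Z$ proportional to the normal speed.
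At a mirror $\psi=0$, so that $\rho=-1$ there and $r=1$ throughout. Equation
(\ref{riccati}) then gives $\beta'=-2k-2q\sin\beta$, and so the phase of the
wave which returns to the plane $AD$ differs from $\pi+2\int k\,d\sigma$ by at
most the one way value of $L$. For the two arms these values are
$\frac12|\ln(1\mp\zeta)|$. Consequently, for every mass the exact phase and
that of Eq.~(\ref{square}) obey
\begin{equation}
|\Phi-\Phi_{\rm ray}|\le\tanh^{-1}(2gH/v_0^2).
\label{mirror}
\end{equation}

For guided beams we can also identify the remainder exactly. At fixed $\gamma$
the solutions of Eq.~(\ref{bremmer}) with $f_+=1$ and $f_-=0$ at the exit are
entire functions of $m$. For ${\rm Im}\,m\ge0$ the flux has derivative
$-2\,{\rm Im}\,k\,(|f_+|^2+|f_-|^2)\le0$, and being positive at the exit it is
positive everywhere, so that still $|\rho|<1$. Thus $F(m)=\int q\rho\,d\sigma$
is analytic and bounded by $L/2$ in the closed upper half plane. For real $m$
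it is equal to $\ln|{\cal A}|+i\delta$, and obeys $F(-m)=F(m)^*$. Applying
Cauchy's theorem to $F(\mu)/(\mu^2-m^2)$ we obtain
\begin{equation}
\Phi=\Phi_{\rm ray}+\frac{m}{\pi}\,{\rm P}\!\!\int_0^\infty
\frac{d\mu}{m^2-\mu^2}\,
\ln\frac{|{\cal A}_1(\mu)|^2}{|{\cal A}_2(\mu)|^2}.
\label{disp}
\end{equation}
This is a dispersion relation of a standard type \cite{Toll}, with the mass at
fixed speed playing the role of the frequency. It shows that the whole of the
non-classical phase is due to quantum reflection, and that it is absent if the
ratio of the transmission probabilities of the two arms is the same for all
masses.

We can now state in what sense, and how accurately, these interferometers
respect the equivalence principle. By Eq.~(\ref{sum}), $\Phi_{\rm ray}/m$ is
common to all particles launched at the same speed. By Eq.~(\ref{main}), two
species of the same spin sent through the same guides at the same speed
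therefore have exact phases which obey
\begin{equation}
\left|\frac{\Phi(m_a)}{m_a}-\frac{\Phi(m_b)}{m_b}\right|
\le{\cal B}\left(\frac1{m_a}+\frac1{m_b}\right),
\label{ep}
\end{equation}
where ${\cal B}$ depends only on their common classical motion. For neutrons
with $v_0=2\times10^5$ cm sec$^{-1}$ and $H=3$ cm the phase is about 70 radians
in magnitude, while $L_j\simeq gH/v_0^2\simeq7\times10^{-8}$. The non-classical
part of the phase is then less than $10^{-15}$ radians for guided beams, and
less than $2\times10^{-7}$ radians for plane mirrors. In the guided case just
two classical timings would in principle reproduce the rest to within
$10^{-11}$ radians. Our exact wave results do not cover time dependent fields
or non-separable free flight, and our sum rule does not cover devices, such as
those of Refs.~\cite{Hohensee,Science}, whose moving traps or timed pulses pass
only a limited range of speeds. For stationary guides, however, the classical
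time delay origin proposed in Ref.~\cite{Mannheim} holds in integrated form at
every field strength, speed and wavelength for which there is no turning point,
with a remainder which no choice of mass can push beyond ${\cal B}$.

\end{document}
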